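\documentclass[aps,prd,nofootinbib,preprint,amsmath,amssymb]{revtex4-1}
\usepackage{bm,hyperref}
\newcommand{\mm}{m_\phi}
\newcommand{\ff}{f_\phi}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\nr}{{\rm nr}}
\newcommand{\LL}{{\rm L}}
\newcommand{\SC}{{\rm S}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sinc}{sinc}
\DeclareMathOperator{\erf}{erf}

\begin{document}

\title{Axion dark matter with an early nonlinear transition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Large-amplitude axion waves are usually taken to redshift freely until their energy density reaches the height of the cosine potential, at a temperature $T_\tr$, and then to turn into axions with momenta around the mass. We show that this picture fails when the mass $\mm$ is much larger than the Hubble parameter $H_\tr$ at that time. Using a kinetic equation that keeps all orders in the field amplitude, we find that half of the energy has moved to relativistic modes already at $T=(0.72\text{--}0.77)(\mm/H_\tr)^{1/8}\,T_\tr$. We prove that the collisions in this equation never increase the axion number, and we bound the number generated during the transfer. If no axions are created afterwards, the abundance is at most $4.76\,(H_\tr/\mm)^{1/8}$ times the conventional estimate, at leading order in $H_\tr/\mm$. For axions produced before the transfer, the free-streaming limit on the decay constant then scales as $\mm^{-4/5}$ instead of $\mm^{-1}$. In the usual single-momentum approximation it becomes stronger by a factor of $26$ at $\mm=1\,\mu$eV. We also discuss the QCD axion.
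\end{abstract}

\maketitle

\section{Introduction}

Axions~\cite{PQ} and axion-like particles are leading candidates for dark matter. In the simplest models the potential is
\begin{equation}
V=\mm^2\ff^2\,(1-\cos\theta),\qquad \theta\equiv\phi/\ff .
\end{equation}
For small $\ff$ the misalignment mechanism~\cite{mis} gives too little dark matter. The deficit can be made up by axion waves from parametric resonance~\cite{CHH}, stimulated decay~\cite{MY}, cosmic strings~\cite{GHV} or perturbations of a rotating field~\cite{Bodas,curv}. Such waves often have $\langle\theta^2\rangle\gg1$ when their momenta drop below $\mm$, and then the axion number is not conserved.

This regime was studied for the QCD axion in Ref.~\cite{GHV}, and for axion-like particles in Refs.~\cite{Bodas,NY}. Miyazaki, Narita, Song, Yaginuma and Yin~\cite{source} developed it into a general prescription, supported by lattice simulations. The waves redshift as radiation until $\rho_\phi=\mm^2\ff^2$, which defines $T_\tr$. A nonlinear transition then converts them into axions of momentum $\sim\mm$, with abundance
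\begin{equation}
\Omega'_\phi=\frac{\mm^2\ff^2}{s(T_\tr)}\frac{s_0}{\rho_c}.
\label{eq:conv}
\end{equation}
Here $s$ is the entropy density, $s_0$ its present value and $\rho_c$ the critical density. The same matching continues to be used~\cite{Hook}, and the corresponding maximal number density enters the lower bound on $\ff$ of Ref.~\cite{HHLX}.

Equation~\eqref{eq:conv} does not depend on the ratio
\begin{equation}
\epsilon\equiv H_\tr/\mm ,
\end{equation}
which can be tiny. For $\mm=10^{-10}$\,eV and $\ff=10^8$\,GeV, the observed abundance gives $T_\tr\simeq50$\,keV and $\epsilon\sim10^{-8}$, whereas the simulation of Ref.~\cite{source} has $\epsilon\sim0.1$. A weak force can matter if it acts for that many oscillations. This is known for a \emph{homogeneous} rolling axion, which fragments at a rate $\sim\mm^4/\dot\theta^3$, up to a logarithm~\cite{Fonseca,Morgante}, and can do so before it is trapped~\cite{ESSS}. Simulations of kinetic misalignment of the QCD axion also find that fragmentation lowers the number~\cite{Fasiello,Amnesia}.

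In this paper we treat \emph{random waves} in the limit $\epsilon\to0$. We find that the transition occurs when $\rho_\phi\simeq0.3\,\epsilon^{-1/2}\mm^2\ff^2$, far above the potential height, and that
\begin{equation}
\Omega_\phi\le4.76\,\epsilon^{1/8}\,\Omega'_\phi .
\label{eq:intro}
\end{equation}
Thus Eq.~\eqref{eq:conv} overestimates the abundance by a factor that grows without limit as $\epsilon\to0$. The bound drops below $\Omega'_\phi$ for $\mm/H_\tr>3\times10^5$.

The resummation of the cosine in kinetic theory is due to Heinen, Mikheev and Gasenzer~\cite{HMG}, who studied scaling solutions in flat space. We use its lowest order. Our main tool is a monotonicity property of the collision term. For four-wave collisions such a property is known~\cite{EV,ST}. We extend it to every multiplicity, including collisions that change the number, by means of a theorem of Efron~\cite{Efron}. To our knowledge this extension, Eq.~\eqref{eq:intro} and their consequences are new. The work is analytic, and its assumptions are collected in Sec.~\ref{sec:generic}.

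Section~\ref{sec:kin} sets up the kinetic equation and proves the monotonicity. Section~\ref{sec:early} derives the transition temperature and the abundance. We discuss free streaming in Sec.~\ref{sec:fs} and the QCD axion in Sec.~\ref{sec:qcd}, and conclude in Sec.~\ref{sec:concl}. The appendices derive the collision term.

\section{Axion waves in the cosine potential}
\label{sec:kin}

\subsection{Review of the conventional estimate}

We consider radiation domination with constant effective numbers of degrees of freedom. The mass is constant except in Sec.~\ref{sec:qcd}. Let $\rho_\phi$ be the kinetic plus gradient energy density and $n_\phi$ the number density, and write
\begin{equation}
A\equiv\rho_\phi/\ff^2,\qquad \nu\equiv n_\phi/\ff^2,\qquad x\equiv a/a_\tr=T_\tr/T .
\end{equation}
We keep $T_\tr$ as a reference temperature, defined by extrapolating the radiation law. As long as the axion behaves as radiation,
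\begin{equation}
A=\mm^2x^{-4},\qquad H=\epsilon\,\mm x^{-2}.
\label{eq:bg}
\end{equation}
The late-time value of the comoving number gives the abundance:
\begin{equation}
N\equiv\nu x^3/\mm,\qquad \Omega_\phi=N\,\Omega'_\phi .
\label{eq:N}
\end{equation}
The mean momentum $A/\nu$ of the waves as produced redshifts as $p=\hat p\,\mm/x$, with a constant $\hat p$. Initially, therefore, $N=1/\hat p$. The prescription of Ref.~\cite{source} reads
\begin{equation}
N\simeq\min\left[1/\hat p,\;1\right].
\label{eq:old}
\end{equation}

\subsection{Kinetic equation at arbitrary amplitude}

We take a statistically homogeneous and isotropic field with random phases, large occupation numbers and subhorizon wavelengths. Let $\mu(dk)$ be the contribution of physical momenta in $dk$ to the variance of $\theta$. Then
\begin{equation}
\sigma^2\equiv\langle\theta^2\rangle=\int\mu(dk),\qquad
\nu=\int k\,\mu(dk),\qquad A=\int k^2\mu(dk),
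\end{equation}
and the correlator of the freely propagating field is
\begin{equation}
C(t,r)=\int\mu(dk)\cos(kt)\sinc(kr),\qquad \sinc z\equiv\frac{\sin z}{z}.
\end{equation}
We have used a massless dispersion relation. The effective mass is $m_{\rm eff}^2=\mm^2e^{-\sigma^2/2}$, so this is accurate for $\sigma^2\gg1$ even if $k<\mm$. It is accurate for $k\gg\mm$ at any $\sigma^2$.

Expanding to second order in the potential, without expanding the cosine, gives (Appendix~\ref{app:kin})
\begin{align}
\dot\mu(dk)&=\frac{J_k}{4\pi^2}\,dk-\gamma_k\,\mu(dk),
\label{eq:kin}\\
J_k&=\mm^4\int dt\,d^3r\;e^{i(kt-\bm k\cdot\bm r)}\,F\big(C(t,r)\big),
\label{eq:J}\\
\gamma_k&=\frac{\mm^4}{k^2}\int_0^\infty dt\,\sin^2(kt)\,F'\big(C(t,t)\big),
\label{eq:gamma}
\end{align}
where
\begin{equation}
F(C)=e^{-\sigma^2}(\sinh C-C),\qquad F'(C)=e^{-\sigma^2}(\cosh C-1).
\end{equation}
A dot on $\mu$ or on its moments denotes the change due to collisions. The redshift $k\propto a^{-1}$, $\mu\propto a^{-2}$ is understood in addition.

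As usual in wave kinetic theory~\cite{ZLF}, Eq.~\eqref{eq:kin} requires the damping rate to be small compared with the frequencies and the width of the spectrum, $\gamma_k\ll p$. This does not require $\sigma\ll1$. For $\sigma\gg1$ the field is locally a ramp of slope $\sim\sqrt A$. Such a ramp amplifies resonant modes at the rate $\mm^2/\sqrt A$~\cite{Fonseca}, while the slope itself changes at the rate $p\sqrt A$. The gain in one passage through the resonance is of order $(\mm^2/\sqrt A)^2/(p\sqrt A)$, which we will see is $\gamma_k/p$.

The term $C^j$ in $F$ describes collisions among $j+1$ waves. To display their structure, fix momenta $k_1,\dots,k_j$. Introduce independent signs $e_i=\pm1$ of equal probability, and independent variables $X_i$ uniform on $[-k_i,k_i]$. Let $q$ be the probability density of $X=\sum_iX_i$, and define
\begin{equation}
\omega=\sum_ie_ik_i,\qquad D(\omega)=-q'(\omega).
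\label{eq:D}
\end{equation}
For a function $\varphi(k)$, extended to negative arguments as an odd function, let $M_\varphi=\int\varphi(k)\,k\,\mu(dk)$. Appendix~\ref{app:mom} shows that Eq.~\eqref{eq:kin} is equivalent to
\begin{align}
\dot M_\varphi&=-\pi\mm^4e^{-\sigma^2}\sum_{j=3,5,\dots}\frac1{j!}\int\prod_{i=1}^j\mu(dk_i)\;\E\big[\Delta_\varphi\,D(\omega)\big],
\label{eq:mom}\\
\Delta_\varphi&=\sum_ie_i\varphi(k_i)-\varphi(\omega),
\end{align}
where $\E$ averages over the random variables. For $\varphi(k)=k$ we have $\Delta_\varphi=0$, so collisions conserve the energy. The number corresponds to $\varphi=\sgn$.

\subsection{Collisions cannot increase the axion number}
\label{sec:mono}

We use the following theorem of Efron~\cite{Efron} (see also Ref.~\cite{SW}). \emph{If $Y_1,\dots,Y_j$ are independent random variables with log-concave densities, and $\Phi(Y_1,\dots,Y_j)$ is nondecreasing in each argument, then $\E[\Phi\,|\,\sum_iY_i=z]$ is nondecreasing in $z$.}

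Put $Y_i=e_ik_i+X_i$. These variables are independent and uniform on $[-2k_i,2k_i]$, and $e_i=\sgn Y_i$. Their sum is $Z=\omega+X$, with some density $p_Z$. Let $\Phi$ be a function of the signs. Since $X$ is independent of the signs,
\begin{equation}
Q(z)\equiv\E\big[\Phi\,q(z-\omega)\big]=p_Z(z)\,\E[\Phi\,|\,Z=z].
\label{eq:Q}
\end{equation}
Suppose that $\Phi$ is odd under reversal of all the $Y_i$ and nondecreasing in each of them. The conditional mean in Eq.~\eqref{eq:Q} is then odd and nondecreasing, so $Q(0)=0$ and $Q(z)\ge0$ for $z>0$. For $j\ge3$ the density $q$ is even and continuously differentiable. Hence
\begin{equation}
\E\big[\Phi\,D(\omega)\big]=Q'(0)\ge0 .
\label{eq:efron}
\end{equation}

Now let $\varphi$ be nonnegative and concave on $(0,\infty)$, with $\varphi(0)=0$. The function $\Delta_\varphi$ is odd. Changing $e_i$ from $-1$ to $+1$ changes it by
\begin{equation}
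2\varphi(k_i)-\big[\varphi(v+k_i)-\varphi(v-k_i)\big],\qquad v=\sum_{l\ne i}e_lk_l .
\label{eq:flip}
\end{equation}
The bracket is even in $v$, so take $v\ge0$. For $v\le k_i$ it equals $\varphi(k_i+v)+\varphi(k_i-v)$, which is at most $2\varphi(k_i)$ by concavity. For $v>k_i$ concavity bounds it by $\varphi(2k_i)\le2\varphi(k_i)$. Thus Eq.~\eqref{eq:flip} is nonnegative, and Eq.~\eqref{eq:efron} applies to $\Phi=\Delta_\varphi$ for every $j$ and every choice of the momenta. We conclude that $\dot M_\varphi\le0$ for all such $\varphi$. In particular,
\begin{equation}
\boxed{\frac{dN}{dt}\le0\quad\text{for every spectrum and every amplitude.}}
\label{eq:mono}
\end{equation}

As a check, take $j=3$ and $\varphi=\sgn$. Then $\Delta_\varphi\ne0$ only if all signs agree, or if one momentum exceeds the sum of the other two and has the opposite sign to both. In these cases $\omega$ lies at the edge of the support of $q$ or at the edge of its flat top, where $D=0$. So $2\leftrightarrow2$ scattering conserves the number, as it must.

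\section{Early transition and the axion abundance}
\label{sec:early}

\subsection{Drag on long waves}

Let the initial spectrum have a single scale: it is concentrated at $k\sim p$, with a width of the same order. We split $\mu=\mu_\LL+\mu_\SC$. The long waves $\mu_\LL$ start from the initial spectrum and obey Eq.~\eqref{eq:kin} with the loss term only. The scattered waves $\mu_\SC$ start from zero and receive the whole gain term. This split is exact, and we assume nothing about the shape of $\mu_\SC$.

Suppose that $\sigma_\LL^2\sim A_\LL/p^2\gg1$. At separations $t,r\gtrsim1/p$, both $F$ and $F'$ are exponentially small in $\sigma_\LL^2$. At shorter separations,
\begin{equation}
\sigma_\LL^2-C_\LL=\frac{A_\LL}{2}\Big(t^2+\frac{r^2}{3}\Big)+O\big(A_\LL p^2(t^2+r^2)^2\big).
\end{equation}
The integrals \eqref{eq:J} and \eqref{eq:gamma} are therefore dominated by $t,r\lesssim A_\LL^{-1/2}$. Up to relative corrections of order $p^2/A_\LL$,
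\begin{equation}
F=F'=\frac12\exp\Big[-\frac{A_\LL}{2}\Big(t^2+\frac{r^2}{3}\Big)\Big]\,e^{C_\SC-\sigma_\SC^2}.
\label{eq:two}
\end{equation}
To the same accuracy $\sin(kt)=kt$ for the long waves, so they all decay at the same rate,
\begin{equation}
\gamma_0=\frac{\mm^4}{2}\int_0^\infty dt\;t^2\,e^{-2A_\LL t^2/3}\,e^{C_\SC(t,t)-\sigma_\SC^2}.
\label{eq:g0}
\end{equation}
Since $0\le1-\sinc z\le z^2/6$, we have
\begin{equation}
0\le\sigma_\SC^2-C_\SC(t,t)=\int\mu_\SC(dk)\,[1-\sinc(2kt)]\le\frac23A_\SC t^2 .
\end{equation}
With $A=A_\LL+A_\SC$, this brackets the drag for any $\mu_\SC$:
\begin{equation}
c_\gamma\frac{\mm^4}{A^{3/2}}\le\gamma_0\le c_\gamma\frac{\mm^4}{A_\LL^{3/2}},\qquad
c_\gamma=\frac{\sqrt\pi}{8}\Big(\frac32\Big)^{3/2}=0.407 .
\label{eq:drag}
\end{equation}

The destination of the energy can be seen at early times, when $\mu_\SC\simeq0$. Equations~\eqref{eq:J} and \eqref{eq:two} then give
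\begin{equation}
J_k=2\pi^2\,3^{3/2}\,\frac{\mm^4}{A^2}\,e^{-2k^2/A}.
\label{eq:inj}
\end{equation}
The injected energy is $\int k^2J_k\,dk/4\pi^2=c_\gamma\mm^4A^{-1/2}$, which equals the loss $\gamma_0A$. The new axions have mean momentum $\sqrt{\pi A/8}$. This scale is set by the field gradient, and it is much larger than $\mm$ while $\rho_\phi\gg\mm^2\ff^2$.

\subsection{Transition temperature}

Define $\tau=\int\gamma_0\,dt$, so that $A_\LL=A\,e^{-\tau}$. Integrating the lower bound in Eq.~\eqref{eq:drag} with Eq.~\eqref{eq:bg} and $dt=dx/(xH)$ gives
\begin{equation}
u\equiv\int c_\gamma\frac{\mm^4}{A^{3/2}}\,dt=\Big(\frac{x}{x_*}\Big)^8,\qquad
x_*=\Big(\frac{8\epsilon}{c_\gamma}\Big)^{1/8}=1.451\,\epsilon^{1/8}.
\label{eq:xstar}
\end{equation}
We have assumed that the waves are produced at $x_i$ with $(x_i/x_*)^8\ll1$. Equation~\eqref{eq:drag} now says $1\le d\tau/du\le e^{3\tau/2}$, and therefore
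\begin{equation}
\frac23\big(1-e^{-3\tau/2}\big)\le\Big(\frac{x}{x_*}\Big)^8\le\tau .
\label{eq:bracket}
\end{equation}
Half of the energy has been transferred when $\tau=\ln2$, that is, at $0.431\le u\le0.693$. The corresponding temperature is
\begin{equation}
\boxed{T_{1/2}=(0.72\text{--}0.77)\,\Big(\frac{\mm}{H_\tr}\Big)^{1/8}T_\tr .}
\label{eq:Thalf}
\end{equation}
At that time $\rho_\phi=(0.27\text{--}0.34)\,\epsilon^{-1/2}\mm^2\ff^2$. The long waves thus lose their energy while the potential is still a small perturbation, which is why the transition can be calculated.

\subsection{Number of axions produced}

The scattered waves soon reach $\sigma_\SC\sim1$. They then stimulate further emission and collide with each other at all multiplicities, so Eq.~\eqref{eq:inj} no longer describes them. Their number can nevertheless be bounded.

The Gaussian factor in Eq.~\eqref{eq:two} is the characteristic function of a random frequency and a random momentum. It adds to the variables of Eq.~\eqref{eq:D} two independent centered Gaussians, $w$ and $X_0$:
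\begin{equation}
\omega=w+\sum_ie_ik_i,\qquad X=X_0+\sum_iX_i,\qquad
\E w^2=A_\LL,\qquad \E X_0^2=\frac{A_\LL}{3}.
\label{eq:gauss}
\end{equation}
With $q$ and $D$ defined from this $X$, let
\begin{equation}
\mathcal C[\Phi]\equiv\frac{\pi\mm^4}{2}\,e^{-\sigma_\SC^2}\sum_{j\ge0}\frac1{j!}\int\prod_{i=1}^j\mu_\SC(dk_i)\;\E\big[\Phi\,D(\omega)\big].
\end{equation}
The moment equations become (Appendix~\ref{app:mom})
\begin{equation}
\dot\nu_\SC=-\mathcal C\Big[\sum_ie_i-\sgn\omega\Big],\qquad
\dot A_\SC=-\dot A_\LL=\gamma_0A_\LL=\mathcal C[w].
\label{eq:twomom}
\end{equation}

We apply Efron's theorem to
\begin{equation}
\Phi=\sum_ie_i-\sgn\omega+\lambda w,\qquad \lambda=\sqrt{\frac{8}{\pi A_\LL}},
\end{equation}
with the additional log-concave variable $Y_0=w+X_0$. Given $Y_0$, the variable $w$ is Gaussian with mean $3Y_0/4$ and variance $A_\LL/4$. Hence
\begin{equation}
\bar\Phi\equiv\E[\Phi\,|\,Y_0,\dots,Y_j]
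=\sum_ie_i+\frac34\lambda Y_0-\erf\left(\frac{\sum_ie_ik_i+3Y_0/4}{\sqrt{A_\LL/2}}\right).
\end{equation}
This function is odd. It is nondecreasing in $Y_i$ for $i\ge1$, because flipping $e_i$ raises the first term by $2$ and changes the error function by less than $2$. It is nondecreasing in $Y_0$, because the slope of the error function with respect to $Y_0$ is at most $\frac34\cdot\frac{2}{\sqrt\pi}\sqrt{2/A_\LL}=\frac34\lambda$.

Since $X$ is independent of $w$ and of the signs, Eq.~\eqref{eq:Q} still holds, with $Z=\sum_{i\ge0}Y_i$ and $\E[\Phi|Z]=\E[\bar\Phi|Z]$. The density $q$ is now smooth for all $j\ge0$. Equation~\eqref{eq:efron} therefore gives $\mathcal C[\Phi]\ge0$, or
\begin{equation}
\boxed{\dot\nu_\SC\le\sqrt{\frac{8}{\pi A_\LL}}\;\gamma_0A_\LL .}
\label{eq:yield}
\end{equation}
Equation~\eqref{eq:inj} saturates this inequality, so its constant is optimal. Whatever the scattered waves do, they cannot raise the number of axions obtained per unit of transferred energy above its value at $\mu_\SC=0$.

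Using $\sqrt{A_\LL}=\mm x^{-2}e^{-\tau/2}$, we can write Eq.~\eqref{eq:yield} in comoving form as
\begin{equation}
dN_\SC\le\sqrt{8/\pi}\;x\,e^{-\tau/2}\,d\tau .
\end{equation}
By Eq.~\eqref{eq:bracket}, $x\le x_*\tau^{1/8}$. Therefore
\begin{equation}
N_\SC\le\sqrt{\frac8\pi}\,x_*\int_0^\infty\tau^{1/8}e^{-\tau/2}d\tau
=\sqrt{\frac8\pi}\;2^{9/8}\,\Gamma\Big(\frac98\Big)\,x_*
=3.28\,x_*=4.76\,\epsilon^{1/8}.
\label{eq:NS}
\end{equation}

The power $1/8$ is the actual scaling of the number produced during the transfer. To see this, measure $x$ in units of $x_*$ and momenta in units of $k_*=\mm x_*^{-2}$. The collision rate per Hubble time carries the factor $\mm^4/[k_*^3H(x_*)]=x_*^8/\epsilon=8/c_\gamma$, a pure number. The initial spectrum enters Eq.~\eqref{eq:two} only through $A_\LL$. The rescaled problem thus has no parameters, and
\begin{equation}
N_\SC=x_*\,\mathcal N(x/x_*),
\end{equation}
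with a function $\mathcal N$ that is independent of $\epsilon$ and of the initial spectrum. Equation~\eqref{eq:inj} gives $\mathcal N(y)\simeq\frac89\sqrt{8/\pi}\,y^9$ for small $y$.

\subsection{Generic bound on the dark matter abundance}
\label{sec:generic}

It remains to check that the long waves can be followed until their number is negligible. Let
\begin{equation}
\eta\equiv\frac{p}{\sqrt A}\bigg|_{x_*}=\hat p\,x_* ,
\end{equation}
and use Eq.~\eqref{eq:two} until the long waves retain a fraction $\delta=e^{-\tau}$ of the energy. By Eq.~\eqref{eq:bracket} this happens at $x\sim x_*$, up to a power of $\ln(1/\delta)$, which we drop. There are three requirements.
\begin{itemize}
\item The remaining number $N_\LL=\delta/\hat p=x_*\delta/\eta$ must be small compared with $x_*$.
\item The error of Eq.~\eqref{eq:two}, $p^2/A_\LL\sim\eta^2/\delta$, must be small. The effective mass is then exponentially suppressed.
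\item The kinetic equation must hold. The upper bound in Eq.~\eqref{eq:drag} gives $\gamma_0/p\lesssim(\epsilon/\eta)\,\delta^{-3/2}$.
\end{itemize}
All three can be met by some $\delta$ with $\eta^2\ll\delta\ll\eta$ if
\begin{equation}
\epsilon^{2/5}\ll\eta\ll1 .
\label{eq:window}
\end{equation}
This holds for every fixed $\hat p$ as $\epsilon\to0$. For example, with $\delta=\eta^{3/2}$ the three small quantities scale as $\epsilon^{1/16}$, $\epsilon^{1/16}$ and $\epsilon^{19/32}$.\footnote{For $\epsilon\ll\eta\lesssim\epsilon^{2/5}$, Eq.~\eqref{eq:Thalf} still holds, but the last fraction $\delta\sim(\epsilon/\eta)^{2/3}$ of the energy is not under control. Assigning it the conventional yield would add $\delta^{3/4}$ to $N$, which is negligible for $\eta\gg\epsilon^{3/4}$. This is only an estimate, and we do not use it.}

The history of the axion number then has three stages.
\begin{description}
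\item[C1] Around $x=x_*$ the long waves are converted into relativistic axions, whose number obeys Eq.~\eqref{eq:NS}.
\item[C2] These axions keep colliding. By Eq.~\eqref{eq:mono}, $N$ does not grow.
\item[C3] The mean momentum $A/\nu=\mm/(Nx)$ reaches $\mm$ at $x=1/N$, when $\rho_\phi=N^4\mm^2\ff^2\ll\mm^2\ff^2$. This is the condition under which the number is conventionally taken to be conserved~\cite{source,HHLX}.
\end{description}
Modes with $k\lesssim\mm$ are outside the massless kinetic equation once $\sigma^2$ has become small. We \emph{assume} that they cause no net creation of axions in stages C2 and C3. This is weaker than the usual assumption of number conservation after the transition, since it allows for losses, for instance by wave collapse~\cite{LPT}.

To summarize, we assume a single-scale random spectrum produced before $x_*$, the kinetic equation in the range \eqref{eq:window}, and no late creation of axions. At leading order we then obtain
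\begin{equation}
\boxed{\Omega_\phi\le\Omega'_\phi\;\min\left[\frac1{\hat p},\;4.76\Big(\frac{H_\tr}{\mm}\Big)^{1/8}\right],}
\label{eq:main}
\end{equation}
in place of Eq.~\eqref{eq:old}. The first entry follows from Eq.~\eqref{eq:mono} alone. It is the smaller one for $\eta>0.31$, so the formula also covers harder initial spectra. The second entry equals $0.36$, $0.15$ and $0.048$ for $\epsilon=10^{-9}$, $10^{-12}$ and $10^{-16}$.

Equation~\eqref{eq:main} changes three further conclusions. First, the number is reduced for $1<\hat p<0.21\,\epsilon^{-1/8}$, where Eq.~\eqref{eq:old} takes it to be conserved. Second, the mean momentum at $T_\tr$ is
\begin{equation}
\bar p_\phi(T_\tr)=\mm/N\ge0.21\,\epsilon^{-1/8}\,\mm ,
\end{equation}
rather than of order $\mm$. Third, more energy is needed to make the dark matter. If the waves carry a fraction $R$ of the total energy density, then $\epsilon=\ff/(\sqrt{3R}\,M_{\rm pl})$, with $M_{\rm pl}$ the reduced Planck mass. While $\Omega'_\phi\propto\mm^{1/2}\ff^{1/2}R^{3/4}$, the maximal abundance scales as $\mm^{1/2}\ff^{5/8}R^{11/16}$.

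\section{Free streaming and the decay constant}
\label{sec:fs}

Since the axions are fewer and faster than previously estimated, structure formation constrains them more strongly. Harigaya, Hu, Liu and Xiao~\cite{HHLX} describe the dark matter by one characteristic momentum, which equals $\mm$ at a temperature $T_\nr$. They write the number density at that time as $n_\phi=\alpha\,\mm\ff^2/2$. The Lyman-$\alpha$ forest requires $T_\nr>15.5$\,keV in their fiducial case, and the observed abundance then gives
\begin{equation}
\ff>2.36\times10^{15}\,{\rm GeV}\;\alpha^{-1/2}\left(\frac{10^{-18}\,{\rm eV}}{\mm}\right).
\label{eq:HHLX}
\end{equation}
They take $\alpha=1$, on the grounds that the energy density cannot exceed the potential height. The limit of Ref.~\cite{NY} has the same dependence on $\mm$ and a smaller coefficient.

We adopt the same approximation, with the mean momentum as the characteristic one. Stage C3 gives
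\begin{equation}
\alpha=2N^4,\qquad H_\nr/\mm=\epsilon N^2 .
\end{equation}
Eliminating $\epsilon$ from $N\le4.76\,\epsilon^{1/8}$ yields $N^{10}\le4.76^8H_\nr/\mm$, and so
\begin{equation}
\alpha\le294\left(\frac{H_\nr}{\mm}\right)^{2/5}.
\label{eq:alpha}
\end{equation}
At fixed abundance $\ff\propto\alpha^{-1/2}T_\nr^{3/2}$, so the smallest allowed $\ff$ grows as $T_\nr^{11/10}$. The limit is thus set at $T_\nr=15.5$\,keV, where $H_\nr=6.0\times10^{-20}$\,eV. Combining Eqs.~\eqref{eq:HHLX} and \eqref{eq:alpha}, we find
\begin{equation}
\boxed{\ff\gtrsim9.6\times10^{7}\,{\rm GeV}\left(\frac{10^{-10}\,{\rm eV}}{\mm}\right)^{4/5}.}
\label{eq:fbound}
\end{equation}
This is stronger than Eq.~\eqref{eq:HHLX} with $\alpha=1$ by the factor $(\mm/8.9\times10^{-14}\,{\rm eV})^{1/5}$; see Table~\ref{tab}. Changes in the degrees of freedom do not weaken it. For a plasma whose pressure is at most one third of its energy density, $Ha^2$ does not decrease with time. Using its late value therefore underestimates $\tau$.

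\begin{table}[t]
\caption{Lower limits on the decay constant of axion dark matter produced as waves. The last column gives $\epsilon$ on the new limit.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{cccc}
$\mm$ [eV] & Ref.~\cite{HHLX} [GeV] & Eq.~\eqref{eq:fbound} [GeV] & $\epsilon$\\ \hline
$10^{-12}$ & $2.4\times10^{9}$ & $3.8\times10^{9}$ & $1\times10^{-7}$\\
$10^{-10}$ & $2.4\times10^{7}$ & $9.6\times10^{7}$ & $3\times10^{-9}$\\
$10^{-6}$  & $2.4\times10^{3}$ & $6.1\times10^{4}$ & $2\times10^{-12}$\\
$10^{-3}$  & $2.4$             & $2.4\times10^{2}$ & $9\times10^{-15}$
\end{tabular}
\end{ruledtabular}
\end{table}

The limit involves no coupling to the Standard Model, but it is less general than Eq.~\eqref{eq:HHLX}. It needs the assumptions of Sec.~\ref{sec:generic}, including production before $x_*$. For the entries of Table~\ref{tab}, $x_*$ corresponds to temperatures of roughly $0.1$ to $10$\,MeV. Also, Eq.~\eqref{eq:alpha} concerns the mean momentum. If later scattering left most of the axions far below the mean, the conversion to Eq.~\eqref{eq:fbound} would have to be redone with the actual spectrum. Equations~\eqref{eq:Thalf}, \eqref{eq:main} and \eqref{eq:alpha} do not depend on this conversion.

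\section{QCD axion}
\label{sec:qcd}

For the QCD axion, $\mm^2\propto T^{-n}$ with $n\simeq8.16$ above the crossover~\cite{Borsanyi}. The inequalities \eqref{eq:mono}, \eqref{eq:drag} and \eqref{eq:yield} are instantaneous and remain valid. Only the time integral changes. Define $T_\tr$ by $\rho_\phi=\mm^2(T_\tr)\ff^2$, and use $\mm(T_\tr)$ in $\epsilon$ and $N$. Then $u=(x/x_*)^b$, with $b=2n+8$ and $x_*=(b\epsilon/c_\gamma)^{1/b}$. Equation~\eqref{eq:NS} becomes
\begin{equation}
N_\SC\le\sqrt{\frac8\pi}\;2^{1+1/b}\,\Gamma\Big(1+\frac1b\Big)\,x_*\simeq3.8\,\epsilon^{1/24.3}.
\end{equation}
For $\ff\gtrsim10^8$\,GeV one has $\epsilon\gtrsim10^{-4}$~\cite{source}, so $x_*$ is close to one. The rapid growth of the mass leaves no time for an early transfer, and our bound does not improve on Refs.~\cite{GHV,source} for the QCD axion.

\section{Conclusions and discussion}
\label{sec:concl}

We have calculated the nonlinear transition of random axion waves with constant mass in the limit $\mm\gg H_\tr$. The transition starts when the drag $0.407\,\mm^4\ff^3/\rho_\phi^{3/2}$ overtakes the expansion rate, well before the energy density reaches the potential height. Its temperature is fixed to about $3\%$ at leading order by Eq.~\eqref{eq:Thalf}. The resulting axions are relativistic, and their number is suppressed by at least a constant times $(H_\tr/\mm)^{1/8}$. This lowers the abundance and tightens the free-streaming limit.

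There is no conflict with the simulation of Ref.~\cite{source}. For $\epsilon\sim0.1$, Eq.~\eqref{eq:xstar} gives $x_*\simeq1$, and the two pictures merge. The first-stage spectrum \eqref{eq:inj} and the rate \eqref{eq:drag} can be tested in flat-space simulations with $p,\mm\ll\sqrt A$, which avoid the cosmological hierarchy. We have not performed such a test.

Two questions remain open. First, Eq.~\eqref{eq:main} is an upper bound. Elastic scattering continues after the transfer~\cite{MT}, and it may carry axions to low momenta where they are destroyed, so the final abundance could be smaller still. Second, the long waves that are expected to seed domain walls at $T_\tr$ lose almost all their energy earlier. For $\epsilon\ll1$, the associated predictions for clumps and gravitational waves need to be reconsidered.

\appendix

\section{Derivation of the kinetic equation}
\label{app:kin}

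On scales short compared with $H^{-1}$, the field equation is
\begin{equation}
(\partial_t^2-\nabla^2+m_{\rm eff}^2)\,\theta=\xi(\theta),\qquad
\xi(\theta)=-\mm^2\big(\sin\theta-e^{-\sigma^2/2}\theta\big).
\end{equation}
We drop $m_{\rm eff}$ on the left, as explained in the text. For a Gaussian field at two points $a$ and $b$, $\langle e^{i(\theta_a\pm\theta_b)}\rangle=e^{-\sigma^2\mp C}$. Writing $\xi'=d\xi/d\theta$, this gives
\begin{equation}
\langle\xi'\rangle=0,\qquad
\langle\xi_a\xi_b\rangle=\mm^4F(C),\qquad
\langle\xi'_a\xi'_b\rangle=\mm^4F'(C).
\end{equation}
Expand $\theta=\theta_0+\theta_1+\cdots$ around the free Gaussian field. Here $\theta_1=G*\xi(\theta_0)$, and $G=\delta(t-r)/4\pi r$ is the retarded Green function. The energy per mode $E_k$, defined by $\mu(dk)=E_k\,dk/2\pi^2$, changes through the work done by $\xi$. At order $\mm^2$ the mean work vanishes, because $\langle\xi'\rangle=0$. At order $\mm^4$ there are two terms.

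The first is the work of $\xi(\theta_0)$ on $\theta_1$. An oscillator of frequency $k$ driven by a stationary random force gains energy at half the spectral density of the force. This gives $\dot E_k=J_k/2$, with $J_k$ as in Eq.~\eqref{eq:J}.

The second is the work of $\xi'(\theta_0)\theta_1$ on $\theta_0$. By Gaussian integration by parts, this force can be replaced by its mean linear response to $\theta_0$. Varying $\xi'(\theta_0)$ gives a local mass term, which does no mean work. Varying $\theta_1$ gives the force $\mm^4[GF'(C)]*\theta_0$. For a plane wave of frequency $\omega_k\simeq k$, this leads to $k^2-\omega_k^2=\Sigma_k$, where
\begin{equation}
\Sigma_k=\mm^4\int dt\,d^3r\;G\,F'(C)\,e^{i(kt-\bm k\cdot\bm r)}
=\frac{\mm^4}{k}\int_0^\infty dt\;F'\big(C(t,t)\big)\,e^{ikt}\sin(kt).
\end{equation}
The energy is damped at the rate $\gamma_k={\rm Im}\,\Sigma_k/k$, which is Eq.~\eqref{eq:gamma}. Evaluating $\dot E_k=J_k/2-\gamma_kE_k$ on the slowly changing spectrum gives Eq.~\eqref{eq:kin}.

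\section{Moment equations}
\label{app:mom}

Write $\cos(k_it)\sinc(k_ir)=\E\,e^{-ie_ik_it+ik_i\hat{\bm n}_i\cdot\bm r}$, with $\hat{\bm n}_i$ uniform on the unit sphere. Then
\begin{equation}
\int dt\,d^3r\;e^{i(kt-\bm k\cdot\bm r)}C^j
=(2\pi)^4\int\prod_i\mu(dk_i)\;P(k)\;\E\,\delta(k-\omega),
\end{equation}
where $P(K)$ is the three-dimensional density of $\sum_ik_i\hat{\bm n}_i$ at radius $K$. The projection of $k_i\hat{\bm n}_i$ on an axis is distributed as $X_i$. Hence $q(z)=2\pi\int_{|z|}^\infty KP(K)\,dK$ and $D(\omega)=2\pi\omega P(|\omega|)$. Using the symmetry $\omega\to-\omega$, the gain term is
\begin{equation}
\int_0^\infty\varphi(k)\,k\,\frac{J_k}{4\pi^2}\,dk
=\pi\mm^4e^{-\sigma^2}\sum_{j=3,5,\dots}\frac1{j!}\int\prod_i\mu(dk_i)\;\E[\varphi(\omega)D(\omega)].
\label{eq:gain}
\end{equation}

For the loss term we use the Fourier representation
\begin{equation}
D(\omega)=\frac1\pi\int_0^\infty dt\;t\sin(\omega t)\prod_i\sinc(k_it)
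\label{eq:Dfourier}
\end{equation}
together with $\E[e_1\sin\omega t]=\sin(k_1t)\prod_{i\ge2}\cos(k_it)$. These give
\begin{equation}
\E[e_1D(\omega)]=\frac{1}{\pi k_1}\int_0^\infty dt\,\sin^2(k_1t)\prod_{i\ge2}\cos(k_it)\sinc(k_it).
\end{equation}
Expanding $F'$ in Eq.~\eqref{eq:gamma} and symmetrizing over the $j$ momenta, we obtain
\begin{equation}
\int\varphi(k)\,k\,\gamma_k\,\mu(dk)
=\pi\mm^4e^{-\sigma^2}\sum_{j=3,5,\dots}\frac1{j!}\int\prod_i\mu(dk_i)\;\E\Big[\sum_ie_i\varphi(k_i)\,D(\omega)\Big].
\label{eq:loss}
\end{equation}
The difference of Eqs.~\eqref{eq:gain} and \eqref{eq:loss} is Eq.~\eqref{eq:mom}.

The same steps apply to Eq.~\eqref{eq:two}. Expanding $e^{C_\SC}$ gives all $j\ge0$, with weights $e^{-\sigma_\SC^2}/(2\,j!)$. The factor $e^{-A_\LL t^2/2}$ adds $w$ to the frequency. The factor $e^{-A_\LL r^2/6}$ adds an isotropic Gaussian momentum whose projection is $X_0$, and so multiplies the integrand of Eq.~\eqref{eq:Dfourier} by $e^{-A_\LL t^2/6}$. The moments of $\mu_\SC$ therefore change at the rate $-\mathcal C[\sum_ie_i\varphi(k_i)-\varphi(\omega)]$. Choosing $\varphi=\sgn$ and $\varphi(k)=k$ gives $\dot\nu_\SC$ and $\dot A_\SC$ in Eq.~\eqref{eq:twomom}. Finally, $\E[w\sin\omega t]=A_\LL t\,e^{-A_\LL t^2/2}\prod_i\cos(k_it)$, so that
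\begin{equation}
\E[wD(\omega)]=\frac{A_\LL}{\pi}\int_0^\infty dt\;t^2e^{-2A_\LL t^2/3}\prod_i\cos(k_it)\sinc(k_it).
\end{equation}
Summing over $j$ and comparing with Eq.~\eqref{eq:g0} gives $\mathcal C[w]=\gamma_0A_\LL$.

\end{document}
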